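# Direct Detection of Heavy Millicharged Particles from Exploding Primordial Black Holes

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing direct-detection limits on millicharged particles (MCPs) from primordial black holes (PBHs) end below $m_\chi=0.7$ GeV, because PBHs of a single mass emit heavier particles at an exponentially small rate. We show that this cutoff is replaced by a power law if the PBH mass function reaches $5\times10^{14}$ g. The flux at Earth then scales as $\dot n\,\epsilon^{1/3}m_\chi^{-7/3}$, where $\epsilon e$ is the MCP charge and $\dot n$ is the local PBH explosion rate. We obtain the underground flux in closed form. For $\dot n=7\times10^{-5}\,{\rm pc^{-3}yr^{-1}}$, the largest rate allowed by AMS-02 antiprotons, MACRO data exclude masses up to 880 GeV for $\epsilon=1/4$, 820 GeV for $\epsilon=1/3$ and 590 GeV for $\epsilon=1/2$. This extends the mass reach of PBH-based limits by three orders of magnitude, and the first two values exceed the LHC limits. We also estimate the sensitivities of XENONnT and JUNO to smaller charges. Like the earlier PBH-based limits, ours are conditional on the PBH abundance.

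## I. Introduction

Hawking radiation produces a particle of charge $\epsilon e$ at a rate that does not vanish as $\epsilon\to0$. Evaporating PBHs are therefore a possible source of MCPs for underground detectors. Building on work on neutral particles [1], Mondal [2] recently derived limits from XENONnT and Super-K, and a projection for JUNO. That analysis used two monochromatic populations, with initial masses and dark matter fractions

$$(M_i,f)=(10^{15}\,{\rm g},\;3.9\times10^{-7}),\qquad(8\times10^{15}\,{\rm g},\;3.7\times10^{-4}).\tag{1}$$

To our knowledge these are the only limits of this kind. The PBHs in Eq. (1) have temperatures of at most 12 MeV, which confines the limits to sub-GeV masses.

Here we consider the PBHs that are completing their evaporation today. It is known that they have a universal mass distribution and emit an $E^{-3}$ spectrum [3]. This underlies the antiproton bounds on the explosion rate [4, 5]. Exploding PBHs have also been proposed as a gamma-ray probe of new particles [6], and fully evaporated ones as a source of light dark matter [7]. Searches for lightly ionising tracks have been applied to shock-accelerated MCPs [8] and to atmospheric MCPs [9]. Our contribution is the MCP flux from exploding PBHs and the limits that follow from it. Every number below is evaluated from the displayed formulas, without simulation.

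Section II gives the MCP yield of one explosion and fixes the explosion rate. Section III follows the particles through the Galaxy and the rock into the detectors. Section IV contains the limits and their uncertainties.

## II. Hawking emission

We assume neutral, nonrotating PBHs that evaporate semiclassically into the Standard Model (SM) and one stable Dirac fermion $\chi$. In this section $G=\hbar=c=k_B=1$. A PBH of mass $M$ has temperature $T_H=1/(8\pi M)$. It emits $\chi$ and $\bar\chi$ with total energy $E=\gamma m_\chi$, momentum $p$ and speed $\beta$ at the rate

$$\frac{d^2N_\chi}{dE\,dt}=\frac{4}{2\pi}\frac{\Gamma}{e^{8\pi x}+1},\qquad x=ME,\qquad \Gamma=\frac{p^2\sigma_{\rm abs}}{\pi}.\tag{2}$$

The absorption cross section is known analytically in two limits [10]:

$$\sigma_{\rm abs}=\begin{cases}\dfrac{2\pi M^2}{\beta}\dfrac{\xi}{1-e^{-\xi}},\quad \xi=\dfrac{2\pi x(1+\beta^2)}{\beta}, & x\ll1,\\[3mm] \dfrac{\pi M^2}{2\beta^4}\left[8\beta^4+20\beta^2-1+(1+8\beta^2)^{3/2}\right], & x\gg1.\end{cases}\tag{3}$$

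At fixed $x$, both expressions are smallest at $\beta=1$. We therefore use the massless cross section, which gives $\Gamma=\beta^2\Gamma_0(x)$ with $\Gamma_0$ the massless greybody factor. This is a lower bound in both limits and an approximation between them. Section IV tests how much the result depends on it.

### A. Reach of a monochromatic population

For $m_\chi\gg T_H$ we have $\Gamma\lesssim27x^2$, so Eq. (2) integrates to

$$\dot N_\chi\lesssim\frac{54}{\pi}(Mm_\chi)^2\,T_H\,e^{-m_\chi/T_H}.\tag{4}$$

For $T_H=12$ MeV and $m_\chi=0.7$ GeV this is $0.08\,{\rm s^{-1}}$. With a local dark matter density $\rho_\odot=0.385\,{\rm GeV\,cm^{-3}}$, the first population in Eq. (1) has $n_{\rm PBH}=2.7\times10^{-46}\,{\rm cm^{-3}}$.

Even if the MCPs were stored for the age of the Universe, $t_0=13.8$ Gyr, their flux would be only

$$c\,n_{\rm PBH}\dot N_\chi t_0\simeq3\times10^{-19}\,{\rm cm^{-2}s^{-1}}.$$

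Fewer than $0.01$ particles would cross Super-K in 30 years. The second population is colder still. The limits of Ref. [2] therefore end below 0.7 GeV for every charge.

### B. Yield of an exploding population

A PBH loses mass according to $\dot M=-\alpha(M)/M^2$. Those born with $M_*\simeq5\times10^{14}$ g explode today, at a local rate $\dot n$ per unit volume. Conservation of PBH number along the mass axis gives

$$\frac{dn_{\rm PBH}}{dM}=\frac{\dot n}{|\dot M|}=\frac{\dot n\,M^2}{\alpha(M)}.\tag{5}$$

This holds when the remaining lifetime is short compared with $t_0$. Particles with $E>0.5$ GeV come from PBHs with $M\lesssim3\times10^{14}$ g, whose initial masses lie within a few per cent of $M_*$. A smooth initial mass function thus enters only through $\dot n$.

Each massless degree of freedom contributes $(7.44,\,4.09,\,1.68,\,0.19)\times10^{-5}$ to $\alpha$ for spin $(0,\,\tfrac12,\,1,\,2)$ [11]. The SM together with $\chi$ has $(4,\,94,\,24,\,2)$ such degrees of freedom. Rest masses reduce the emission, so

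$$\alpha(M)\le\alpha_{\max}=4.6\times10^{-3}.$$

Define the moments

$$J_k=\frac1{2\pi}\int_0^\infty\frac{x^k\,\Gamma_0(x)\,dx}{e^{8\pi x}+1}.$$

Integrating Eq. (2) over the distribution (5), with $M=x/E$, gives the local source density

$$Q_\odot(E)\ge\dot n\,\frac{4J_2}{\alpha_{\max}}\frac{\beta^2}{E^3}.\tag{6}$$

The first moment is the power coefficient above, $J_1=4.09\times10^{-5}$. The mean energy of an emitted massless fermion is $4.2\,T_H$ [12], so $J_1/J_0=4.2/8\pi$. The Cauchy–Schwarz inequality then gives $J_2\ge J_1^2/J_0=6.8\times10^{-6}$. Restoring $M_{\rm Pl}^2=1.49\times10^{38}\,{\rm GeV^2}$, we obtain

$$Q_\odot(E)\ge\dot n\,Y\frac{\beta^2}{E^3},\qquad Y=8.8\times10^{35}\,{\rm GeV^2}.\tag{7}$$

No Boltzmann factor in $m_\chi$ remains, because every exploding PBH eventually becomes hotter than $m_\chi$.

### C. Explosion rate

From AMS-02 antiproton data, De Romeri et al. [5] estimate $\dot n\lesssim7\times10^{-5}\,{\rm pc^{-3}yr^{-1}}$. This is the strongest bound on $\dot n$ that we know of, and we take it as our benchmark:

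$$\dot n_0=7\times10^{-5}\,{\rm pc^{-3}yr^{-1}}=7.5\times10^{-68}\,{\rm cm^{-3}s^{-1}}.\tag{8}$$

Let $\psi(M_i)$ be the initial dark matter fraction in PBHs per unit $\ln M_i$. Since $M_*\propto t^{1/3}$ approximately,

$$\dot n\simeq\frac{\rho_\odot\,\psi(M_*)}{3M_*t_0}\simeq10^{6}\,\psi(M_*)\;{\rm pc^{-3}yr^{-1}}.\tag{9}$$

The benchmark needs only $\psi(M_*)\simeq7\times10^{-11}$. This is more than three orders of magnitude below either abundance in Eq. (1).

Such a component arises without tuning. Even a sharply peaked spectrum of density perturbations produces a range of PBH masses through critical collapse [13]:

$$\psi=\frac{f\,u^{1+1/\nu}\,e^{-u^{1/\nu}}}{\nu\,\Gamma_{\rm E}(1+\nu)},\qquad u=\frac{M_i}{M_c},\qquad\nu\simeq0.36,\tag{10}$$

where $\Gamma_{\rm E}$ is Euler's gamma function. Taking $(M_c,f)$ from Eq. (1) gives $\psi(M_*)\simeq8\times10^{-8}$ and $3\times10^{-8}$. If those two populations formed in this way, antiprotons require their abundances to be lowered by factors of about 1000 and 500. The reduced populations realise our benchmark.

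## III. Millicharge flux from PBH explosions

### A. Inner flux

We keep the transport parameters of Ref. [2]. The confinement zone has half-height $H=3$ kpc and radius 20 kpc. The diffusion coefficient is

$$D=D_0\,\beta\left(\frac{\mathcal R}{1\,{\rm GV}}\right)^{1/3},\qquad \mathcal R=\frac{p}{\epsilon e},\qquad D_0=3\times10^{28}\,{\rm cm^2s^{-1}}.\tag{11}$$

All the particles that we count have $\mathcal R>300$ GV and $\beta\ge0.37$ in the Galaxy. Diffusion then dominates, and the density $N$ obeys

$$-D\nabla^2N=Q_\odot\,\frac{\rho(r)}{\rho_\odot}.\tag{12}$$

The transport equation of Ref. [2] has $D/2$ in this term, which would double our flux. We take an NFW profile $\rho(r)$ with $r_s=19.6$ kpc and $r_\odot=8.2$ kpc, as in Ref. [5].

To bound $N$ from below, consider the Sun-centred cylinder $|z|<H$, $\varrho<a=11.8$ kpc, which lies inside the confinement zone. Let $G(\mathbf y)\ge0$ be the Green function of $-D\nabla^2$ in this cylinder with absorbing walls, where $\mathbf y$ is measured from the Sun. The maximum principle gives

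$$N_\odot\ge Q_\odot\int G\,\frac{\rho}{\rho_\odot}\,d^3y.$$

The profile $\rho(r)$ is convex and decreasing, and $r-r_\odot\le(r^2-r_\odot^2)/2r_\odot$. Hence

$$\frac{\rho}{\rho_\odot}\ge1-s\left(\frac{\mathbf y\cdot\hat{\mathbf r}_\odot}{r_\odot}+\frac{y^2}{2r_\odot^2}\right),\qquad s=1+\frac{2r_\odot}{r_\odot+r_s}=1.59.\tag{13}$$

The term linear in $\mathbf y$ integrates to zero by symmetry.

For the constant term, consider the function

$$\frac{H^2}{2D}\left[1-\frac{z^2}{H^2}-\frac4\pi\cos\!\left(\frac{\pi z}{2H}\right)\frac{I_0(\pi\varrho/2H)}{I_0(\pi a/2H)}\right].$$

It solves $-D\nabla^2u=1$ and is nonpositive on the walls, so its value at the origin is a lower bound on $\int G\,d^3y$. With $I_0(6.18)\simeq79$, this gives $\int G\,d^3y\ge0.98\,H^2/2D$.

For the quadratic term, we bound $G$ from above by the Green function of the infinite slab. In the slab, the sources $z^2$ and $\varrho^2$ produce central densities $H^4/12D$ and $5H^4/6D$. Therefore $\int G\,y^2\,d^3y\le(11H^2/6)(H^2/2D)$.

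Combining the three terms,

$$N_\odot\ge\frac{Q_\odot H^2}{2D}\left(0.98-\frac{11\,sH^2}{12\,r_\odot^2}\right)\ge0.78\,\frac{Q_\odot H^2}{2D}.\tag{14}$$

The remaining transport terms are small. The wind $V=V_0z/H$, with $V_0=30$ km/s, dilutes and adiabatically cools the particles. Equations (7) and (14) give $dn/dp\propto p^{5/3}E^{-5}$, and on this spectrum the two effects act as a loss rate $(5\beta^2+\frac13)V_0/3H$. To first order in $V_0$, the fractional loss is at most

$$\frac{5\beta^2+1/3}{6}\,\frac{V_0H}{D}\le0.83\left(\frac{\mathcal R}{1\,{\rm GV}}\right)^{-1/3}<0.13.\tag{15}$$

For an Alfvén speed $v_A=30$ km/s, the reacceleration time $9D/2v_A^2$ is more than 60 times the escape time $H^2/2D$. Ionisation losses in the interstellar column, of order $10\,{\rm g\,cm^{-2}}$, are negligible.

Since $0.78\times0.87>2/3$, we adopt $N_\odot=Q_\odot H^2/3D$. The flux per unit solid angle is $\beta cN_\odot/4\pi$. With masses in GeV from here on,

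$$\frac{d\Phi}{d\gamma}=\Phi_0\,\frac{\dot n}{\dot n_0}\,\epsilon^{1/3}m_\chi^{-7/3}\,\beta^{5/3}\gamma^{-10/3},\tag{16}$$

$$\Phi_0=\frac{cH^2\dot n_0Y}{12\pi D_0\,{\rm GeV^2}}=1.5\times10^{-7}\,{\rm cm^{-2}s^{-1}sr^{-1}}.$$

Using $\beta^{5/3}\ge\beta^2=1-\gamma^{-2}$, the integrated flux satisfies

$$\Phi(>\gamma)\ge\Phi_0\,\frac{\dot n}{\dot n_0}\,\epsilon^{1/3}m_\chi^{-7/3}K(\gamma),\qquad K(\gamma)=\frac37\gamma^{-7/3}-\frac3{13}\gamma^{-13/3}.\tag{17}$$

### B. Outer flux and solar modulation

PBHs outside the confinement zone can only add particles, so we omit them. The solar modulation factor $\exp[-0.3\,{\rm GV}/(\beta\mathcal R)]$ of Refs. [2, 8] differs from unity by less than 0.3% at our rigidities.

### C. Overburden

We count only downward particles with zenith angle $\cos\theta\ge1/3$. We model Gran Sasso as a flat overburden of 3800 m.w.e., so these particles traverse at most $X=1.15\times10^6\,{\rm g\,cm^{-2}}$.

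Dropping the density effect, and replacing the maximum energy transfer by $2m_e\beta^2\gamma^2$, can only increase the Bethe stopping power. For standard rock, with $Z/A=0.5$ and $I=136.4$ eV, this gives

$$-\frac{dE}{dX}\le\frac{\epsilon^2}{\beta^2}\,0.1535\left[\ln\frac{2m_e\beta^2\gamma^2}{I}-\beta^2\right]{\rm MeV\,cm^2g^{-1}}\le\frac{\epsilon^2S_0}{\beta^2}.\tag{18}$$

The bracket increases with $\gamma$. We may take $S_0=1.7\,{\rm MeV\,cm^2g^{-1}}$ for $\gamma\le4.8$, and $S_0=2.1\,{\rm MeV\,cm^2g^{-1}}$ for $\gamma\le15$. We use the first value unless stated otherwise.

Since $\int\beta^2d\gamma=\gamma+1/\gamma$, a particle reaches the detector with Lorentz factor at least $\gamma_f$ if it starts above

$$\gamma_{\min}=\frac{w+\sqrt{w^2-4}}2,\qquad w=\gamma_f+\frac1{\gamma_f}+\Delta,\qquad\Delta=\frac{\epsilon^2S_0X}{m_\chi}=\frac{1955\,\epsilon^2}{m_\chi}.\tag{19}$$

### D. Event rates

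**MACRO.** The final MACRO search for lightly ionising particles [14] found no candidates in an exposure of $3.8\times10^{15}\,{\rm cm^2\,s\,sr}$ to an isotropic flux. It covered $0.25\lesssim\beta\le1$ and was fully efficient for charges from $e/4$ to $2e/3$.

A slow MCP ionises more strongly and could be rejected as a muon. We therefore require $\beta_f\ge3\epsilon/2$ at the detector. This keeps the ionisation below that of a relativistic particle of charge $2e/3$.

We approximate the angular acceptance by that of the $76.6\times12\times9.3\,{\rm m^3}$ detector envelope. Averaged over azimuth, its projected area is $(919\,|\cos\theta|+525\sin\theta)\,{\rm m^2}$. The cone $\cos\theta\ge1/3$ contains a fraction 0.37 of the total, which leaves an exposure of $1.4\times10^{15}\,{\rm cm^2\,s\,sr}$. By Eq. (17), the expected number of tracks is at least

$$N_{\rm MACRO}=2.1\times10^{8}\,\frac{\dot n}{\dot n_0}\,\epsilon^{1/3}m_\chi^{-7/3}K(\gamma_{\min}).\tag{20}$$

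A parameter point is excluded at 90% C.L. if $N_{\rm MACRO}>2.3$.

**XENONnT.** We use electron recoils with $2<E_e<4$ keV. Xenon has 44 electrons bound by less than 1.2 keV. For $\beta_f\ge0.25$, the shell cross section used in Refs. [2, 15] satisfies

$$\frac{d\sigma}{dE_e}\ge0.99\times44\times\frac{2.55\times10^{-22}\,{\rm keV\,cm^2}\;\epsilon^2}{\beta_f^2E_e^2}.\tag{21}$$

Along the sensitivity curve found below, $\Delta<0.004$. Equation (19) then shows that particles starting with $\beta\ge0.37$ arrive with $\beta_f\ge0.25$. Using $1/\beta_f^2\ge1/\beta^2$ and Eq. (16), the velocity integral is at least

$$\int_{0.37}^1\beta^{2/3}(1-\beta^2)^{1/6}d\beta\ge\frac\pi6-\frac35(0.37)^{5/3}>0.40.$$

The first science run had an exposure of 1.16 t yr [16]. We use $4.59\times10^{27}$ atoms per tonne, a solid angle $4\pi/3$ and an assumed efficiency of 0.7. The signal is then

$$N_{\rm Xe}=8.2\times10^{7}\,\frac{\dot n}{\dot n_0}\left(\frac{\epsilon}{m_\chi}\right)^{7/3}.\tag{22}$$

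That run saw no excess over a background of $15.8\pm1.3$ events/(t yr keV) [16]. Taken as flat, this corresponds to $25.7\pm2.1$ events in our window. Solving $N_{\rm Xe}^2=2.71\,(25.7+2.1^2+N_{\rm Xe})$ gives a 90% C.L. threshold of 10.5 events.

This is an expected sensitivity, since we have not fitted the observed spectrum. It also neglects additional soft collisions along the track, which can reduce the single-scatter efficiency for $\epsilon\gtrsim10^{-3}$.

**JUNO.** The scintillator is a sphere of radius 17.7 m at a depth of about 1800 m.w.e. [17]. An MCP with $\epsilon\ge0.03$ deposits about 3 MeV or more along any chord longer than 20 m. Such chords present an area of $6.7\times10^6\,{\rm cm^2}$, which gives an exposure of $8.8\times10^{15}\,{\rm cm^2\,s\,sr}$ in ten years within our cone.

We require $\beta_f\ge0.5$. For $\epsilon\le1/4$, at the largest accessible masses, Eq. (19) with the JUNO depth gives $\gamma_{\min}\le1.25$, so $K\ge0.166$. Our projection assumes a fully efficient, background-free track search.

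## IV. Result and conclusion

For $1/4\le\epsilon\le1/2$, Eq. (20) gives the 90% C.L. constraint

$$\boxed{\;\dot n<7.7\times10^{-13}\;\frac{(m_\chi/{\rm GeV})^{7/3}}{\epsilon^{1/3}\,K(\gamma_{\min})}\;{\rm pc^{-3}yr^{-1}}\;}\tag{23}$$

with $K$ and $\gamma_{\min}$ given by Eqs. (17) and (19). Table I evaluates it at several points.

**Table I.** Expected MACRO tracks for $\dot n=\dot n_0$, and the limit on $\dot n$ if an MCP with the given charge and mass exists. Bold entries mark the edge of the excluded region for $\dot n=\dot n_0$.

| $\epsilon$ | $m_\chi$ [GeV] | $\Delta$ | $\gamma_{\min}$ | $K$ | $N_{\rm MACRO}$ | Limit on $\dot n$ [pc⁻³ yr⁻¹] |
|---|---|---|---|---|---|---|
| 1/4 | 100 | 1.22 | 2.88 | 0.034 | 97 | $1.7\times10^{-6}$ |
| 1/4 | 300 | 0.407 | 1.88 | 0.083 | 18 | $8.8\times10^{-6}$ |
| 1/4 | **880** | 0.139 | 1.46 | 0.133 | 2.36 | $6.8\times10^{-5}$ |
| 1/3 | 100 | 2.17 | 3.94 | 0.017 | 53 | $3.0\times10^{-6}$ |
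| 1/3 | 300 | 0.724 | 2.31 | 0.055 | 13 | $1.2\times10^{-5}$ |
| 1/3 | **820** | 0.265 | 1.70 | 0.102 | 2.35 | $6.9\times10^{-5}$ |
| 1/2 | **590** | 0.828 | 2.62 | 0.042 | 2.38 | $6.8\times10^{-5}$ |

Lighter MCPs are excluded as well. At fixed charge, lowering $m_\chi$ lowers the threshold energy $m_\chi\gamma_{\min}$ and raises $\gamma_{\min}$. Both changes increase

$$m_\chi^{-7/3}K=(m_\chi\gamma_{\min})^{-7/3}\left(\frac37-\frac3{13\gamma_{\min}^2}\right).$$

When $\gamma_{\min}$ reaches 4.8, $N_{\rm MACRO}$ exceeds 10 for all three charges. Switching to the larger $S_0$ then costs at most a factor $(2.1/1.7)^{7/3}<1.7$, and that value remains valid down to $m_\chi=100\,\epsilon$ GeV. For $\dot n=\dot n_0$ the excluded masses therefore include

$$25\text{–}880\ {\rm GeV}\ \ (\epsilon=\tfrac14),\qquad 34\text{–}820\ {\rm GeV}\ \ (\epsilon=\tfrac13),\qquad 50\text{–}590\ {\rm GeV}\ \ (\epsilon=\tfrac12).\tag{24}$$

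For smaller charges and the same explosion rate, Section III D gives the sensitivities

$$\text{XENONnT (expected):}\quad\epsilon\simeq1.1\times10^{-3}\,\frac{m_\chi}{\rm GeV},\qquad0.5\le m_\chi/{\rm GeV}\le1.5,\tag{25}$$

$$\text{JUNO (projected):}\quad m_\chi\simeq2.6\,\epsilon^{1/7}\ {\rm TeV},\qquad0.03\le\epsilon\le0.25.\tag{26}$$

We claim only Eqs. (23) and (24) as exclusions.

The largest excluded mass is more than 1000 times the reach of Ref. [2]. The gain comes from PBHs near $M_*$, which the strictly monochromatic populations of that work do not contain. We do not improve its limits on light MCPs for those populations.

At the LHC, the 13 TeV CMS search excludes masses up to 60 GeV at $e/3$ and up to 640 GeV at $2e/3$, and an earlier CMS analysis quoted 140 GeV at $e/3$ [18]. Our limits at $e/4$ and $e/3$ exceed all of these. For $\epsilon\le0.24$ and $m_\chi\ge0.45$ GeV the leading accelerator limits come from milliQan [19]. Its Run 3 design sensitivity stops at $\epsilon\simeq3\times10^{-3}$ and $m_\chi\simeq45$ GeV [20], so Eqs. (25) and (26) also reach beyond it. Accelerator limits do not require PBHs to exist, whereas ours do.

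Three approximations enter Eq. (24).

1. *The greybody factor.* We used $\Gamma=\beta^2\Gamma_0$. Keeping only particles with $\gamma\ge3$, for which rest-mass corrections are of order $\gamma^{-2}\lesssim0.1$, gives $K=0.031$. Masses up to 470 GeV are then still excluded for $\epsilon=1/4$ and $1/3$.
2. *The flux normalisation.* It is proportional to $\dot nH^2/(D_0\,\alpha_{\max})$. A flux ten times smaller would still exclude masses up to 260 GeV at $\epsilon=1/4$.
3. *The detector geometry.* We used a box acceptance and a flat overburden in place of the true detector response and mountain profile. A factor of two in exposure changes the mass reach by 30–40%.

IceCube has recently reported flux limits of order $10^{-15}\,{\rm cm^{-2}s^{-1}sr^{-1}}$ for charges from $e/3$ to $2e/3$, assuming an $E^{-2}$ spectrum [21]. The flux at our exclusion boundary is $1.6\times10^{-15}\,{\rm cm^{-2}s^{-1}sr^{-1}}$. Repeating that analysis with the spectrum (16) would provide an independent test.

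We have not assumed any relic MCP population. Bounds on such a population [8] can be stronger, but they depend on the thermal history of the Universe. Our limits would not apply if semiclassical evaporation stopped before the PBH temperature reached $m_\chi$.

In summary, PBHs that explode today produce heavy MCPs with a flux fixed by the explosion rate alone, whatever the shape of the initial mass function. At the rate allowed by antiprotons, existing underground data constrain MCPs up to almost 1 TeV.

## References

[1] R. Calabrese, M. Chianese, D. F. G. Fiorillo and N. Saviano, Phys. Rev. D **105**, L021302 (2022).

[2] B. Mondal, *Direct Detection of Millicharged Particles from Evaporating Primordial Black Holes*, arXiv:2610.33725.

[3] J. H. MacGibbon, Phys. Rev. D **44**, 376 (1991); F. Halzen, E. Zas, J. H. MacGibbon and T. C. Weekes, Nature **353**, 807 (1991).

[4] K. Maki, T. Mitsui and S. Orito, Phys. Rev. Lett. **76**, 3474 (1996); A. Barrau et al., Astron. Astrophys. **388**, 676 (2002).

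[5] V. De Romeri, F. Donato, D. Maurin, L. Stefanuto and A. Tolino, *Antinuclei from Primordial Black Holes*, arXiv:2505.04692.

[6] M. J. Baker and A. Thamm, SciPost Phys. **12**, 150 (2022).

[7] T. Zhu, C.-R. Jiang, T. Li and J. Liao, arXiv:2602.03010.

[8] D. Dunsky, L. J. Hall and K. Harigaya, JCAP **07**, 015 (2019).

[9] R. Plestid, V. Takhistov, Y.-D. Tsai, T. Bringmann, A. Kusenko and M. Pospelov, Phys. Rev. D **102**, 115032 (2020).

[10] W. G. Unruh, Phys. Rev. D **14**, 3251 (1976).

[11] D. N. Page, Phys. Rev. D **13**, 198 (1976), and arXiv:hep-th/0409024. For spin 0, see B. E. Taylor, C. M. Chambers and W. A. Hiscock, Phys. Rev. D **58**, 044012 (1998).

[12] J. H. MacGibbon and B. R. Webber, Phys. Rev. D **41**, 3052 (1990).

[13] J. C. Niemeyer and K. Jedamzik, Phys. Rev. Lett. **80**, 5481 (1998). For the effect of this tail on evaporation bounds, see J. Yokoyama, Phys. Rev. D **58**, 107502 (1998), and B. J. Carr, K. Kohri, Y. Sendouda and J. Yokoyama, Phys. Rev. D **94**, 044029 (2016).

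[14] M. Ambrosio et al. (MACRO), *Final Search for Lightly Ionizing Particles with the MACRO detector*, arXiv:hep-ex/0402006.

[15] R. Harnik, R. Plestid, M. Pospelov and H. Ramani, Phys. Rev. D **103**, 075029 (2021).

[16] E. Aprile et al. (XENON), Phys. Rev. Lett. **129**, 161805 (2022).

[17] A. Abusleme et al. (JUNO), Chin. Phys. C **45**, 023004 (2021), and Prog. Part. Nucl. Phys. **123**, 103927 (2022).

[18] CMS Collaboration, arXiv:2402.09932 and arXiv:1210.2311.

[19] S. Alcott et al. (milliQan), arXiv:2506.02251.

[20] A. Ball et al. (milliQan), arXiv:2104.07151.

[21] A. Sandrock, for the IceCube Collaboration, arXiv:2612.02514.
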